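\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lie}{\mathfrak{n}}
\newcommand{\seq}{\mathcal{H}}
\newcommand\conv{\operatorname{conv}}
\newcommand\Ad{\operatorname{Ad}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}

\begin{document}

\title[Finite orbits in the horofunction boundary]
{Finite orbits in the horofunction boundary of a finitely generated group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the finite orbits of Busemann points of an arbitrary group with
an arbitrary finite generating set. They correspond to certain components of
graphs attached to the facets of a polytope; for nilpotent groups this is a
theorem of Walsh. We determine which groups of polynomial growth have such an
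orbit for every generating set. We then prove that a group of polynomial
growth has only finitely many finite orbits of horofunctions for every
generating set if and only if it is virtually abelian. For the Heisenberg
groups, every generating set gives infinitely many.
\end{abstract}

\maketitle

\section{Introduction}

A finite orbit in the horofunction boundary of a Cayley graph yields a
homomorphism from a finite index subgroup onto $\Z$. As Karlsson observed,
this links such orbits to Gromov's theorem~\cite{gromov} that groups of
polynomial growth are virtually nilpotent; see~\cite{TY}.

The boundary of $\Z^d$ was described by Rieffel~\cite{rieffel} and
Develin~\cite{develin}. Walsh~\cite{walsh} proved that, for a nilpotent group
with a finite symmetric generating set, the finite orbits of Busemann points
are in bijection with the facets of the convex hull of the generators in the
real abelianisation. Beyond the nilpotent case, Tointon and Yadin~\cite{TY}
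treated groups of linear growth. Ron-George and Yadin~\cite{RY} found a finite
orbit for some Cayley graph of each infinite virtually abelian group, and
conjectured that there is one for every Cayley graph of an infinite virtually
nilpotent group. Bodart and Tashiro~\cite{BT} classified the orbits of
Busemann points of the Heisenberg groups, and showed that the whole boundary
of the three-dimensional one is uncountable.

Walsh's theorem is restricted in two ways: the group is nilpotent, and only
Busemann points are counted. In this paper we remove the first restriction,
and determine the nilpotent groups for which the second can be removed.

Let $G$ be a group generated as a monoid by a finite set $S$, and let $H$ be a
normal subgroup of finite index. Put $V:=(H/[H,H])\otimes\R$, and let
$\phi:H\to V$ be the natural map. A horofunction $\xi$ has \emph{slope}
$f\in V^*$ if $\xi+f\circ\phi$ is bounded on $H$.

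Let $X$ be the finite directed graph with vertex set $G/H$ and an edge from
$Hx$ to $Hxs$ for each $s\in S$. Paths are directed unless we say otherwise.
A closed path $c$ in $X$ lifts to a path in the Cayley graph from some $x$ to
$hx$, with $h\in H$, and we set $\phi(c):=\phi(h)$. Define the polytope
\begin{align*}
P:=\conv\big\{\phi(c)/|c| \bigm| \text{$c$ is a simple cycle of $X$}\big\}.
\end{align*}
For a facet $F$ of $P$, the cycles with $\phi(c)/|c|\in F$ form a subgraph of
$X$, whose components are the \emph{critical classes} of $F$. Given such a
class $K$ and $x\in G$ above one of its vertices, let $M$ be the monoid of
those $h\in H$ for which some path from $x$ to $hx$ lies above $K$. We call
the pair $(F,K)$ \emph{full} if $MM^{-1}$ is a subgroup of finite index in
$H$. This does not depend on $x$. The group $G$ acts on $X$ by translation and
on $V$ by conjugation, and it permutes the full pairs.

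\begin{theorem}
\label{thm:main}
For any $G$, $S$, and $H$ as above, the finite orbits of Busemann points
having a slope are in natural bijection with the orbits of full pairs.
Moreover:
\begin{itemize}
\item[(i)] every finite orbit of horofunctions has slopes for some choice
of $H$;
\item[(ii)] if $G$ has no free subsemigroup of rank two, for instance if it
has subexponential growth, then $(F,K)$ is full if and only if $M$ generates a
subgroup of finite index;
\item[(iii)] if $H$ is nilpotent, then every horofunction with a finite orbit
has a slope, and $(F,K)$ is full if and only if the vectors $\phi(c)$, with
$c$ a cycle of $K$, span $V$.
\end{itemize}
\end{theorem}

When $G=H$ is nilpotent, $X$ has one vertex, so each facet has exactly one
class and the pair is full. This is Walsh's theorem, together with the
extension to non-symmetric generating sets that he anticipated. By~(iii), a
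Cayley graph of polynomial growth has finitely many finite orbits of Busemann
points, and they can be read off from a finite graph.

In the remaining statements, generating sets are finite and symmetric. If $H$
is nilpotent, we call the image $Q$ of $G$ in $GL(V)$ the \emph{point group}
of $G$. It is finite and does not depend on the choice of $H$.

\begin{theorem}
\label{thm:existence}
An infinite group of polynomial growth has a finite orbit of Busemann points
for every generating set if and only if its point group is contained in
$\{\pm1\}$.
\end{theorem}

Thus the conclusion conjectured by Ron-George and Yadin holds for these
groups, and they are the only ones for which Busemann points suffice to obtain
it. Most of our effort goes into the horofunctions that are not Busemann
points.

\begin{theorem}
\label{thm:many}
Let $G$ have polynomial growth. If $G$ is virtually abelian, then every
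generating set gives only finitely many finite orbits of horofunctions.
Otherwise, every generating set is contained in one that gives infinitely
many.
\end{theorem}

\begin{corollary}
\label{cor:nilpotent}
Let $G$ be finitely generated and nilpotent. The finite orbits of
horofunctions are in bijection with the facets of $\conv\phi(S)$ for every
generating set $S$ if and only if $G$ is virtually abelian.
\end{corollary}

We do not know whether \emph{every} generating set of a nilpotent group that
is not virtually abelian gives infinitely many finite orbits. We prove this
for a class containing all the discrete Heisenberg groups. Write
$P^*:=\{f\in V^*\mid \text{$f\le1$ on $P$}\}$; the vertices of this polytope
correspond to the facets of $P$.

\begin{theorem}
\label{thm:heisenberg}
Let $G$ be finitely generated, torsion-free, and nilpotent, with
$[G,G]\cong\Z$. Then every generating set gives infinitely many finite orbits
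of horofunctions. If $\dim V=2$, then their slopes are exactly the rational
points of the boundary of $P^*$.
\end{theorem}

Critical classes come from max-plus spectral theory~\cite{BCOQ,AGW}. The
polytope $P$ is familiar from the study of growth~\cite{bodart,IN}, and
Bodart, Ron-George, and Yadin~\cite{BRY} use its vertices to find infinite
orbits of Busemann points in virtually abelian groups. The requirement that
$MM^{-1}$ be a group is Ore's condition, which Walsh verifies for nilpotent
groups in~\cite[Lemma~4.2]{walsh}. The device of adjoining very long
generators appears in~\cite{BBES}. The rescaling in Section~\ref{sec:prelim}
is Pansu's~\cite{pansu}, and rearrangements like those of
Section~\ref{sec:heisenberg} are used in~\cite{DS,BT}.

\section{Horofunctions and their Slopes}

Let $d(x,y)$ be the length of a shortest path from $x$ to $y$ in the Cayley
graph, which has an edge from $x$ to $xs$ for each $s\in S$. Put
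$\psi_z(x):=d(x,z)-d(e,z)$. A \emph{horofunction} is a pointwise limit of
functions $\psi_{z_n}$ with $z_n$ leaving every finite set. The horofunctions
form a compact set, on which $G$ acts by
$g\xi(x):=\xi(g^{-1}x)-\xi(g^{-1})$.

Every horofunction satisfies $\xi(x)-\xi(y)\le d(x,y)$. We call a path
\emph{descending} if $\xi$ drops by one at each step; such a path is geodesic.
An infinite descending path starts at each point, as one sees by taking a
limit of geodesics to $z_n$.

If $\gamma$ is a geodesic ray, then the integers $d(x,\gamma(t))-t$ are
non-increasing in $t$ and at least $-d(\gamma(0),x)$. So $\psi_{\gamma(t)}$
converges. Its limit is called a \emph{Busemann point}.

\begin{lemma}
\label{lem:ray}
If a geodesic ray $\gamma$ converges to $\xi$, then $\gamma$ is descending,
and each $x\in G$ is joined to $\gamma(t)$ by a descending path for all large
$t$.
\end{lemma}
\begin{proof}
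For large $t$ we have $\xi(x)-\xi(\gamma(0))=d(x,\gamma(t))-t$. Taking $x$ on
$\gamma$ gives the first statement. The equation then reads
$\xi(x)-\xi(\gamma(t))=d(x,\gamma(t))$.
\end{proof}

Fix a transversal $T$ of $H$ containing $e$, and extend $\phi$ to $G$ by
$\phi(hr):=\phi(h)$ for $h\in H$ and $r\in T$. The \emph{displacement} of an
edge is $\phi(xs)-\phi(x)$. It depends only on the image of the edge in $X$,
and $\phi(c)$ is the sum of the displacements along $c$. Decomposing into
simple cycles, we see that $\phi(c)/|c|\in P$ for every non-trivial closed
path $c$. In particular, $0$ is an interior point of $P$. We abbreviate
$f(\phi(h))$ to $f(h)$.

\begin{lemma}
\label{lem:slope}
Suppose that $\xi$ has slope $f$ and is fixed by a subgroup $U$ of finite
index in $H$. Then
\begin{align}
\label{eqn:periodic}
\xi(ux)=\xi(x)-f(u)\qquad\text{for all $u\in U$ and $x\in G$},
\end{align}
and $f$ is a rational point of the boundary of $P^*$.
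\end{lemma}
\begin{proof}
Invariance means that $\xi(ux)=\xi(u)+\xi(x)$. So $\xi+f$ is a bounded
homomorphism on $U$, and hence zero. This gives~\eqref{eqn:periodic} and
rationality. Any closed path $c$ in $X$ has a power lifting to a path from
some $x$ to some $ux$, so $f(\phi(c))\le|c|$ by~\eqref{eqn:periodic}. An
infinite descending path visits some coset $Ux$ twice, which gives a closed
path for which equality holds.
\end{proof}

\section{Background on Nilpotent Groups}
\label{sec:prelim}

Only the first lemma of this section is needed for Theorems~\ref{thm:main}
and~\ref{thm:existence}.

\begin{lemma}[{\cite[Lemmas~3.1 and~3.2]{walsh}}]
\label{lem:index}
Let $U$ be a subgroup of a finitely generated nilpotent group $H$. Then $U$
has finite index if and only if $\phi(U)$ spans $V$. In this case $[U,U]$ has
finite index in $[H,H]$, and so $(U/[U,U])\otimes\R\to V$ is an isomorphism.
\end{lemma}

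Assume now that $H$ is torsion-free and nilpotent of class $\nu$. It is a
lattice in a simply connected nilpotent Lie group, whose Lie algebra $\lie$
has a rational structure spanned by $\log H$. Choose rational subspaces with
$\lie=V_1\oplus\dots\oplus V_\nu$ such that the sums $V_{\ge m}$ form the
lower central series. We identify $V_1$ with $V$, and fix a Euclidean norm on
$\lie$. The subgroups $H_m:=H\cap\exp V_{\ge m}$ are characteristic. For
$u\in H_m$, let $\bar u$ be the $V_m$-component of $\log u$. The map
$u\mapsto\bar u$ identifies $H_m/H_{m+1}$ with a lattice $L_m$ in $V_m$. We
put
\begin{align*}
A_m:=L_m\oplus V_{>m}.
\end{align*}

Let $\delta_t$ act on $V_j$ as multiplication by $t^j$, and write
$\log_n h:=\delta_{1/n}\log h$. The brackets
$\delta_{1/n}[\delta_n\,\cdot\,,\delta_n\,\cdot\,]$ differ by $O(1/n)$ from a
graded bracket $[\cdot,\cdot]_0$, for which $V$ generates $\lie$. Let $N$
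denote $\lie$ with the group law of this graded bracket, and let $\Ad$ be its
adjoint action. By the Baker--Campbell--Hausdorff formula,
\begin{align}
\label{eqn:product}
\log_n(xy)&=\log_n x+\log_n y+O(|\log_n x|\,|\log_n y|),\\
\label{eqn:conjugate}
\log_n(xyx^{-1})&=\Ad_{\log_n x}\log_n y+O(|\log_n y|/n),
\end{align}
uniformly while $\log_n x$ and $\log_n y$ stay bounded. We will also use the
standard fact that the word length of $h_n$ is $o(n)$ when
$\log_n h_n\to0$; see~\cite{guivarch,pansu}.

Fix a non-principal ultrafilter on $\N$. In the rest of this section, and in
Sections~\ref{sec:nonbusemann} and~\ref{sec:heisenberg}, limits and estimates
in $n$ are taken along it, and assertions about the $n$th term of a sequence
are required only on a set belonging to it.

For $m\ge1$, let $\seq_m$ be the group of sequences $y=(y_n)$ in $H$ such that
$n^m\log_n y_n$ is bounded. The \emph{symbol} of such a sequence is
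\begin{align*}
\sigma_m(y):=\lim n^m\log_n y_n .
\end{align*}
Since the lattices $L_j$ are discrete, $y_n\in H_m$ and $\sigma_m(y)\in A_m$.
By~\eqref{eqn:product}, $\sigma_m$ is a homomorphism. It is onto $A_m$,
because multiplication by an element of $H_j$ moves the $V_j$-component of the
logarithm by any desired element of $L_j$ and leaves the earlier components
alone. A constant sequence $h$ has $\sigma_1(h)=\phi(h)$.

A \emph{polygon} with directions $a_1,\dots,a_k\in V$ and times
$t_1,\dots,t_k>0$ is the curve $\gamma:[0,\ell]\to N$, where
$\ell:=\sum t_i$, that starts at the identity and follows the left invariant
vector field $a_1$ for time $t_1$, then $a_2$ for time $t_2$, and so on. Its
\emph{edges} are the vectors $t_ia_i$. During the $i$th time interval, the
vector $v_i:=\Ad_{\gamma(t)}a_i$ is constant, and
\begin{align}
\label{eqn:vi}
v_i\equiv a_i+[p_i,a_i]_0 \mod V_{\ge3},
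\qquad\text{where $p_i:=\sum_{j<i}t_ja_j$}.
\end{align}
We call the polygon \emph{regular} if the $v_i$ span $\lie$. This says that
the endpoint is a submersive function of the times, a non-singularity
condition familiar from control theory. It is unaffected by rescaling all the
edges by the same factor, or by changing~$t_1$.

\begin{lemma}
\label{lem:generic}
For some $k$, the edge sequences of regular polygons form a non-empty Zariski
open subset of $V^k$.
\end{lemma}
\begin{proof}
The vectors $t_iv_i$ are polynomial in the edges, so the set is Zariski open.
The vectors $\Ad_g u$, with $g\in N$ and $u\in V$, span an ideal containing
$V$, and hence span $\lie$. Choose a basis $\Ad_{g_j}u_j$ from among them.
Since $V$ generates the group $N$, some polygon visits each $g_j$ and leaves
it in the direction $u_j$. This polygon is regular.
\end{proof}

\begin{lemma}
\label{lem:span}
Let $\gamma$ be a regular polygon and let $m\ge1$. The vectors
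$\Ad_{\gamma(t)}u$, with $t\in[0,\ell]$ and $u\in L_m$, generate $A_m$ as a
group.
\end{lemma}
\begin{proof}
Suppose that these vectors span $V_{\ge m}$ over $\R$, as they do for $m=1$.
Then the curves $c_u(t):=\Ad_{\gamma(t)}u-u$ span $V_{>m}$, and therefore so
do their derivatives $\Ad_{\gamma(t)}[a_i,u]_0$. Since
$[a_i,u]_0\in V_{m+1}$, the supposition holds for $m+1$, and so for all $m$.

The group generated contains $L_m$ and the curves $c_u$. Choose a basis of
$V_{>m}$ consisting of derivatives of curves $c_{u_1},c_{u_2},\dots$ at smooth
points. By the inverse function theorem, the sums $\sum_j c_{u_j}(\tau_j)$
cover an open subset of $V_{>m}$. So the group contains $V_{>m}$.
\end{proof}

\section{Critical Classes and Finite Orbits}

In this section $G$, $S$, and $H$ are arbitrary. Let $f\in P^*$, and give an
edge of $X$ with displacement $b$ the \emph{weight} $1-f(b)$. Closed paths
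have non-negative weight, so $d(x,hx)\ge f(h)$ for all $x\in G$ and $h\in H$.
Let $X_f$ be the union of the non-trivial closed paths of weight zero. Its
components are strongly connected. If $f$ equals $1$ on a facet, then they are
the critical classes of that facet.

A \emph{sheet} of $f$ is a component, ignoring directions, of the preimage of
$X_f$ in the Cayley graph. One vertex of a sheet \emph{leads to} another if a
path in the sheet joins the first to the second. A sheet is \emph{confluent}
if any two of its vertices lead to a common vertex.

\begin{lemma}
\label{lem:sheet}
Let $\Sigma$ be a sheet above a component $K$ of $X_f$, let $x\in\Sigma$, and
let $M$ be the monoid of $h\in H$ such that $x$ leads to $hx$. Then every path
in $\Sigma$ is geodesic, and $d(x,hx)=f(h)$ for $h\in M$. The stabiliser of
$\Sigma$ in $H$ is $\langle M\rangle$, and $\Sigma$ is confluent if and only
if $MM^{-1}$ is a group.
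\end{lemma}
\begin{proof}
Let $c$ be a closed path in $K$. Each of its edges is completed by some return
path to a closed path of weight zero. The return paths, taken in reverse
order, form a closed path whose weight is minus that of $c$. So $c$ has weight
zero, and its lifts are geodesic. Every path in $K$ extends to a closed one,
and the first two statements follow.

An element $h\in H$ stabilises $\Sigma$ exactly when $hx\in\Sigma$, that is,
when $h$ comes from the fundamental group of $K$. This group is generated by
the directed loops at $Hx$, since $K$ is strongly connected. So the stabiliser
is $\langle M\rangle$. Every vertex of $\Sigma$ leads to some $hx$, and $hx$
leads to $h'x$ exactly when $h'\in hM$. Thus confluence means that
$hM\cap h'M\neq\emptyset$ for all $h,h'\in\langle M\rangle$, in other words,
that $\langle M\rangle=MM^{-1}$.
\end{proof}

The group $H$ permutes the sheets above $K$ transitively. So a pair $(F,K)$ is
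full exactly when the sheets above $K$ are confluent and finite in number. We
then call these sheets \emph{full}. The $G$-orbits of full sheets correspond
bijectively to the $G$-orbits of full pairs.

Call a ray $\gamma$ in a sheet \emph{cofinal} if every vertex of the sheet
leads to a vertex of $\gamma$. By enumerating the vertices, one sees that any
finite path in a confluent sheet $\Sigma$ extends to a cofinal ray. Given two
cofinal rays, there is a third that meets each of them infinitely often. All
three are geodesic, so they have the same limit. We denote this Busemann point
by $\xi_\Sigma$. Clearly $g\xi_\Sigma=\xi_{g\Sigma}$, and every path in
$\Sigma$ is descending for $\xi_\Sigma$.

\begin{prop}
\label{prop:bijection}
The map $\Sigma\mapsto\xi_\Sigma$ is a bijection from the set of full sheets
to the set of Busemann points that have a finite orbit and a slope.
\end{prop}
\begin{proof}
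Let $\Sigma$ be a full sheet of $f$. The finite index subgroup
$\langle M\rangle$ fixes $\xi_\Sigma$, so the orbit is finite and $\xi_\Sigma$
restricts to a homomorphism on this subgroup. For $h\in M$ we have
$\xi_\Sigma(h)=\xi_\Sigma(hx)-\xi_\Sigma(x)=-f(h)$. Hence $\xi_\Sigma$ has
slope $f$.

For injectivity we argue as in~\cite[Theorem~4.5]{walsh}. If
$\xi_\Sigma=\xi_{\Sigma'}$, then the slopes agree, so $\Sigma'$ is also a
sheet of $f$. By Lemma~\ref{lem:ray}, a descending path runs from
$x\in\Sigma$ to a vertex of $\Sigma'$, then back to $\Sigma$, and on to a
vertex $hx$ with $h\in\langle M\rangle$. Its length is $f(h)$
by~\eqref{eqn:periodic}, so its image in $X$ is closed and has weight zero.
The path therefore stays in one sheet, and $\Sigma=\Sigma'$.

Now let a geodesic ray $\gamma$ converge to a point $\xi$ with slope $f$ that
is fixed by a normal subgroup $U$ of finite index in $H$. By
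Lemma~\ref{lem:slope}, $f\in P^*$. After removing an initial segment, we may
assume that $\gamma$ starts at $x$ and visits infinitely many points $u_ix$
with $u_i\in U$. By~\eqref{eqn:periodic}, a descending path between two points
of $Ux$ projects to a closed path of weight zero. So $\gamma$ lies in a sheet
$\Sigma$ of $f$. For the same reason, Lemma~\ref{lem:ray} shows that every
point of $Ux$ belongs to $\Sigma$ and leads to some $u_ix$.

It follows that $U\subset\langle M\rangle$. Hence $\phi(M)$ spans $V$, and the
face of $P$ on which $f=1$ is a facet. The image of $M$ in the finite group
$H/U$ is a subgroup, so $hM$ meets $U$ for each $h\in\langle M\rangle$. Thus
every vertex of $\Sigma$ leads to $Ux$, and from there to $\gamma$. This shows
that $\Sigma$ is full and that $\gamma$ is cofinal, whence $\xi=\xi_\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bijection comes from Proposition~\ref{prop:bijection} on passing to
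orbits. A horofunction is a homomorphism on its stabiliser, so for~(i) we may
take $H$ to be the kernel of the action on the orbit.

If $a,b\in M$ satisfy $aM\cap bM=\emptyset$, then they generate a free
semigroup. Indeed, after cancelling a common prefix and appending a letter if
necessary, any relation between them takes the form $aw=bw'$. So, under the
hypothesis of~(ii), $M^{-1}M\subset MM^{-1}$, and therefore
$MM^{-1}=\langle M\rangle$.

Part~(iii) follows from~(ii) and Lemma~\ref{lem:index}, because $\phi(M)$ and
the cycles of $K$ span the same subspace.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Let $H_0$ be a nilpotent normal subgroup of finite index. Suppose that
$Q\subset\{\pm1\}$, and let $H$ be the kernel of $G\to Q$. The real
abelianisation of $H$ is the space of $H$-coinvariants of that of $H_0$, so
the two coincide. Intersecting subgroups with $H_0$, we see that the
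conclusions of Theorem~\ref{thm:main}(iii) hold for $H$. Since $G$ is
infinite, $V\ne0$, and $P$ has a facet $F$. The cycles of all the classes of
$F$ together span $V$. If there is only one class, then we are done.
Otherwise $X$ has two vertices, and each class consists of loops at one of
them. The displacements of the loops of $X$ at the two vertices form the sets
$\phi(S\cap H)$ and $-\phi(S\cap H)$, which are equal because $S$ is
symmetric. So both classes span $V$.

Suppose instead that some $q\in Q$ is not $\pm1$, and take $H=H_0$. As $q$ has
finite order, it is not a scalar, so there is a rational hyperplane $E$ of $V$
with $qE\ne E$. Choose finitely many $h_i\in H$ whose images span $E$. The
convex hull $B$ of the $Q$-orbits of the vectors $\pm\phi(h_i)$ is then a
neighbourhood of $0$. Adjoin the elements $h_i^{\pm n}$ to any generating set.
The new edges of $X$ are loops, whose displacements have convex hull $nB$. For
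large $n$, the displacements of the old edges are interior to $nB$. Then
$P=nB$, and every critical class consists of new loops at a single vertex.
Their displacements lie in one $Q$-translate of $E$, so no pair is full.
\end{proof}

We end this section with examples in which the number of finite orbits of
Busemann points is zero and infinite, respectively.

\textbf{Example 1.}
Let $G=\Z^2\rtimes\Z/2\Z$, where the involution $t$ exchanges the coordinates.
Take $H=\Z^2$ and $S=\{(\pm1,0),t\}$. The loops at one vertex of $X$ have
displacements $(\pm1,0)$, and those at the other $(0,\pm1)$. Each side of the
square $P$ has two classes, and each class spans only a line. So no Busemann
point has a finite orbit.

\textbf{Example 2.}
Let $G$ be the free metabelian group of rank two with its usual symmetric
generating set. Two words represent the same element exactly when the paths
they trace in the square grid cross each edge the same net number of times.
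For $n\ge2$, let $H$ be the preimage of $n\Z^2$. Orient a grid line negatively
if its coordinate is divisible by $n$, and positively otherwise. The oriented
grid is strongly connected. The net number of steps taken along the
orientation defines an $f\in P^*$, and $X_f$ is the oriented grid modulo $n$.
Given a path representing $h\in H$, append a closed oriented path that covers
each of its edges many times. By Euler's theorem, the result represents the
same element as some oriented path. So $H=MM^{-1}$, and we obtain a full pair.
As $f$ has $n^2$ distinct translates, this one Cayley graph has arbitrarily
large finite orbits of Busemann points.

\section{Finite Orbits of Non-Busemann Points}
\label{sec:nonbusemann}

From now on, $S$ is symmetric and $H$ is torsion-free and nilpotent. Given a
sequence $z_n$ in $G$ with $d(e,z_n)\to\infty$, define
\begin{align*}
D(g,y):=\lim\big(d(g,y_nz_n)-d(e,z_n)\big),
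\qquad\text{for $g\in G$ and $y\in\seq_1$}.
\end{align*}
We will not compute $D$. The following criterion extracts an exactly periodic
horofunction from inequalities, by perturbing $z_n$ generically.

\begin{prop}
\label{prop:criterion}
Let $W\subset A_1$ be a finite set of rational vectors spanning $\lie$, and
let $\lambda\in\lie^*$ take integer values on $W$. Suppose that $D$ is finite,
and that the following hold for all $g\in G$ and $y\in\seq_1$:
\begin{itemize}
\item[(a)] $\sigma_1(y)$ lies in the closure of an open set $O\subset A_1$
such that $D(g,y')\le D(g,y)$ whenever $\sigma_1(y')\in O$;
\item[(b)] for each $w\in W$, there is a $y'$ with
$\sigma_1(y')=\sigma_1(y)+w$ and $D(g,y')\le D(g,y)+\lambda(w)$;
\item[(c)] either $W=-W$, or $D(g,\cdot)-\lambda\circ\sigma_1$ is bounded
below.
\end{itemize}
Then some horofunction with a finite orbit has slope $\lambda|_V$.
\end{prop}
\begin{proof}
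For $g\in G$ and $j\in\Z$, let $O_{g,j}$ be the largest open subset of $A_1$
such that $D(g,y)\le j$ whenever $\sigma_1(y)\in O_{g,j}$. By~(a), if
$D(g,y)\le j$, then $\sigma_1(y)$ is in the closure of $O_{g,j}$. So $D(g,y)$
is determined by $g$ and $\sigma_1(y)$, provided $\sigma_1(y)$ avoids the
boundaries of all the $O_{g,j}$. These are countably many nowhere dense sets.

Let $\Lambda$ be the lattice generated by $W$. By Baire's theorem, some coset
$v_0+\Lambda+L_1$ in $A_1$ avoids all the boundaries. For $v$ in this coset we
may define
\begin{align*}
E(g,v):=D(g,y)-\lambda(v),\qquad\text{where $\sigma_1(y)=v$}.
\end{align*}
The function $E(\cdot,v)-E(e,v)$ is the limit of $\psi_{y_nz_n}$, and so is a
horofunction. Since $D(hg,y)=D(g,h^{-1}y)$ for $h\in H$, we have
\begin{align}
\label{eqn:shift}
E(hg,v)=E(g,v-\phi(h))-\lambda(\phi(h)).
\end{align}

By~(b), $E(g,v+w)\le E(g,v)$ for $w\in W$. The values of $E(g,\cdot)$ on
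$v_0+\Lambda$ differ by integers, and by~(c) they are constant or bounded
below. So they have a minimum $E_*(g)$. Put $w_*:=\sum_{w\in W}w$. For large
$j$, the point $v_0+jw_*$ is obtained from a given minimiser by adding
elements of $W$, so $E(g,v_0+jw_*)=E_*(g)$. Thus $\xi:=E_*-E_*(e)$ is a
pointwise limit of horofunctions, and hence a horofunction.
By~\eqref{eqn:shift}, $\xi(hg)=\xi(g)-\lambda(\phi(h))$ whenever
$\phi(h)\in\Lambda$. These $h$ form a subgroup of finite index, because $W$ is
rational and spans $\lie$.
\end{proof}

Assume that $H$ is not abelian. We will construct a generating set for which
all geodesics to $y_nz_n$ stay close to one regular polygon. Regularity will
then allow us to move their endpoints as the criterion requires.

Let $\omega$ be an alternating form on $V$. A word $b_1\cdots b_m$ with
letters in $V$ has \emph{sum} $\sum_i b_i$ and \emph{area}
$\frac12\sum_{i<j}\omega(b_i,b_j)$. The \emph{model words} of a polygon are
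$a_1^{\lfloor nt_1\rfloor}\cdots a_k^{\lfloor nt_k\rfloor}$. A sequence of
words \emph{follows} the polygon if its $n$th word has length $n\ell+o(n)$ and
agrees with the model in all but $o(n)$ places. The polygon is \emph{rigid}
for $\omega$ and a finite alphabet $\mathcal A\subset V$ if it is followed by
every sequence of words over $\mathcal A$ that have length at most
$n\ell+o(n)$ and whose sums and areas differ from those of the models by
$o(n)$ and $o(n^2)$, respectively.

\begin{lemma}
\label{lem:rigid}
Let $\mathcal A_0\subset V$ be finite. There exist $f\in V^*$,
$\mu\in V_2^*$, and a regular polygon with rational times and with directions
$a_i\in L_1\setminus\mathcal A_0$, such that the form
$\omega:=\mu([\cdot,\cdot]_0)$ satisfies
\begin{align}
\label{eqn:multiplier}
\omega(a_i,a_j)>0\quad\text{for $i<j$},
\qquad
f(a_i)+\omega(p_i,a_i)=1\quad\text{for all $i$},
\end{align}
and the polygon is rigid for $\omega$ and
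$\mathcal A:=\mathcal A_0\cup\{\pm qa_i\mid q\in Q,\ 1\le i\le k\}$.
\end{lemma}
\begin{proof}
Take a non-zero rational $\mu_0\in V_2^*$, and put
$\omega_0:=\mu_0([\cdot,\cdot]_0)$. Choose a rational $b\in V$ with
$\omega_0(b,\cdot)\neq0$ that is fixed by no non-trivial element of the group
$\pm Q$. Using a rational $Q$-invariant inner product, put
$f:=\langle b,\cdot\rangle/\langle b,b\rangle$. Then $f(b)=1$, and $f(qb)<1$
for all $q\in\pm Q$ other than the identity.

Consider the edge sequences $\tau_i(b+u_i)$ with $\tau_i>0$ and
$u_i\in\ker f$, for which the numbers $\eta_i:=\omega_0(b,u_i)$ are strictly
increasing. They form a non-empty open subset of $V^k$. By
Lemma~\ref{lem:generic}, we may fix a rational one that is regular. Put
$b_i:=b+\epsilon u_i$. The edge sequence $\tau_ib_i$ is regular for
$\epsilon=1$, and hence for all but finitely many $\epsilon$. For a small
rational $\epsilon>0$, set
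\begin{align*}
\mu:=\epsilon\mu_0,\qquad
c_i:=1+\sum_{j<i}\tau_j\omega(b_j,b_i),\qquad
a_i:=b_i/c_i,\qquad t_i:=c_i\tau_i.
\end{align*}
This polygon is regular, $c_i=1+O(\epsilon^2)$, and
\begin{align}
\label{eqn:omega}
\omega(a_i,a_j)=\epsilon^2(\eta_j-\eta_i)+O(\epsilon^3).
\end{align}
So~\eqref{eqn:multiplier} holds.

There are $\kappa\in(0,1)$ and $C>0$, independent of $\epsilon$, such that
each vector $a=qa_i$, with $q\in\pm Q$ not the identity, satisfies
\begin{align}
\label{eqn:slow}
f(a)\le1-\kappa\qquad\text{and}\qquad|a|\le C.
\end{align}
We claim that, for small $\epsilon$, the polygon is rigid for any finite
alphabet consisting of the $a_i$ and of vectors satisfying~\eqref{eqn:slow}.
The implied constants below do not depend on $\epsilon$ or on the alphabet.

Take words as in the definition of rigidity. After division by $n$, let the
number of letters $a_i$ tend to $t_i+\theta_i$, and let the number and the sum
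of all the other letters tend to $\rho$ and $w$. Then
\begin{align*}
\sum_i\theta_i\le-\rho,\qquad \sum_i\theta_ia_i=-w,\qquad
f(w)\le(1-\kappa)\rho,\qquad |w|\le C\rho.
\end{align*}
An \emph{inversion} is a pair of places where a letter $a_j$ precedes a letter
$a_i$ with $i<j$. Let $\iota\ge0$ be the limit of
$n^{-2}\sum\omega(a_i,a_j)$, the sum being over the inversions. Define the
quadratic form $\alpha(t):=\frac12\sum_{i<j}t_it_j\omega(a_i,a_j)$. The
assumption on areas gives
\begin{align}
\label{eqn:area}
\iota=\alpha(t+\theta)-\alpha(t)+O(\epsilon\rho)
     =d\alpha_t(\theta)+\alpha(\theta)+O(\epsilon\rho).
\end{align}
Let $p:=\sum t_ia_i$. By~\eqref{eqn:multiplier}, the $i$th partial derivative
of $\alpha$ at $t$ is
\begin{align*}
\omega(p_i,a_i)-\tfrac12\omega(p,a_i)=1-f(a_i)-\tfrac12\omega(p,a_i).
\end{align*}
Therefore
\begin{align*}
d\alpha_t(\theta)=\sum_i\theta_i+f(w)+\tfrac12\omega(p,w)
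   \le-\kappa\rho+O(\epsilon\rho).
\end{align*}
On the hyperplane $\sum\theta_i=0$, the form
\begin{align*}
\sum_{i<j}\theta_i\theta_j(\eta_j-\eta_i)
   =-\sum_{m<k}(\eta_{m+1}-\eta_m)(\theta_1+\dots+\theta_m)^2
\end{align*}
is negative definite. Our vector $\theta$ satisfies
$\sum\theta_i/c_i=-f(w)$, so $\sum\theta_i=O(\rho+\epsilon|\theta|)$. It now
follows from~\eqref{eqn:omega} that
$\alpha(\theta)\le-\kappa'\epsilon^2|\theta|^2+O(\epsilon^2\rho^2)$ for some
fixed $\kappa'>0$. As $\rho\le\ell=O(1)$, equation~\eqref{eqn:area} yields
\begin{align*}
\iota+\kappa'\epsilon^2|\theta|^2+(\kappa-O(\epsilon))\rho\le0.
\end{align*}
For small $\epsilon$, this forces $\iota$, $\theta$, and $\rho$ to vanish. So
each letter occurs as often as in the model, up to $o(n)$, and there are
$o(n^2)$ inversions. Hence the words follow the polygon, as claimed.

Finally, take an integer $R$ so large and so divisible that $Ra_i\in L_1$ and
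that the elements of $R^{-1}\mathcal A_0$ satisfy~\eqref{eqn:slow}. Replace
$a_i$, $f$, and $\mu$ by $Ra_i$, $f/R$, and $\mu/R^2$.
\end{proof}

Let $S_0$ be any generating set of $G$, and apply the lemma with
$\mathcal A_0$ the set of displacements of its edges. Call the resulting
polygon $\gamma$. Choose $s_i\in H$ with $\phi(s_i)=a_i$. Choose a finite
symmetric set $B\subset H_2$ containing $e$, such that $B\cap H_m$ generates
$H_m$ for each $m\ge2$. Define
\begin{align*}
S:=S_0\cup\bigcup_i\big(s_i^{\pm1}B\cup Bs_i^{\pm1}\big)
\qquad\text{and}\qquad
z_n:=s_1^{\lfloor nt_1\rfloor}\cdots s_k^{\lfloor nt_k\rfloor}.
\end{align*}
We call the adjoined generators \emph{new}, and the $s_i^{\pm1}$
\emph{plain}. All displacements lie in $\mathcal A$, and a step with
displacement $a_i$ is new.

Consider a sequence of paths from a fixed $g\in G$ that follows $\gamma$,
meaning that their words of displacements do. Write the vertices of the $n$th
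path as $h_jr_j$, with $h_j\in H$ and $r_j\in T$. The increments
$h_j^{-1}h_{j+1}$ range over a finite set, and
$\log_n(h_j^{-1}h_{j+1})=b_j/n+O(n^{-2})$, where $b_j$ is the displacement. So
the points $\log_n h_j$ form an Euler approximation to $\gamma$, with $o(n)$
exceptional steps. Therefore
\begin{align*}
\max_j|\log_n h_j-\gamma(j/n)|\to0,
\end{align*}
where $\gamma$ is taken to be constant after time $\ell$. This holds uniformly
over all paths from $g$ with the same displacements.

Let $u\in H_m$. Inserting $r_j^{-1}ur_j$ into the path at its $j$th vertex
multiplies all later vertices on the left by $h_juh_j^{-1}$, and does not
alter the displacements of the later steps. By~\eqref{eqn:conjugate},
\begin{align}
\label{eqn:insert}
n^m\log_n(h_juh_j^{-1})=\Ad_{\gamma(j/n)}\bar u+o(1),
\end{align}
uniformly in $j$ and for $u$ in any finite set. Exchanging a plain letter $s$
with $s\beta$ or $\beta s$, where $\beta\in B$, amounts to such an insertion
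with $m\ge2$. It changes neither the length nor any displacement.

\begin{lemma}
\label{lem:follow}
For $g\in G$ and $y\in\seq_1$, every sequence of geodesics from $g$ to
$y_nz_n$ follows $\gamma$.
\end{lemma}
\begin{proof}
Since $\log_n y_n\to0$, we have
$d(g,y_nz_n)\le d(g,y_n)+d(e,z_n)\le n\ell+o(n)$. Also, $\log_n(y_nz_n)$ and
$\log_n z_n$ have the same limit. For a product of $O(n)$ increments, the
$V_1$-component of the logarithm is the sum of the displacements, and the
value of $\mu$ on the $V_2$-component is their area plus $O(n)$. So the
conclusion follows from rigidity.
\end{proof}

Say that a sequence of paths following $\gamma$ is \emph{prepared} if there is
a $\delta>0$ such that, for each interval $I\subset[0,\ell]$, at least
$\delta|I|n$ of the steps at times in $nI$ are plain. The endpoints of such
paths can be adjusted exactly, at no cost in length.

\begin{lemma}
\label{lem:absorb}
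Given a prepared sequence of paths from $g$ to $x_n$, there is an $\eta>0$
with the following property. If $y\in\seq_1$ and $|\sigma_1(y)|<\eta$, then
there are paths of the same lengths from $g$ to $y_nx_n$.
\end{lemma}
\begin{proof}
Distribute the plain steps cyclically among $2\nu$ families. Each family has
positive density, uniformly over intervals. We will work in stages
$m=2,\dots,\nu$, each with two phases, and use a fresh family for each phase.

Let $u\in L_m$, and let $I$ be an interval containing $t$. Among sufficiently
many unused plain steps at times in $nI$, many end in the same coset $Hr$. The
set $r(B\cap H_m)r^{-1}$ is symmetric and generates $H_m$. So,
by~\eqref{eqn:product} and~\eqref{eqn:insert}, we can alter boundedly many of
these steps so as to multiply the endpoint on the left by an element
$w\in H_m$ with
\begin{align}
\label{eqn:move}
n^m\log_n w=\Ad_{\gamma(t)}u+O(|I|)+o(1).
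\end{align}
The bounds depend on $u$. We call this a \emph{move of type $(t,u)$}.

Let $\Delta$ be the element by which the current endpoint must be multiplied
on the left to give $y_nx_n$. At the start of stage $m$ we require that
$\Delta\in H_m$, and that $|n^m\log_n\Delta|$ be at most $\eta n$ if $m=2$,
and $o(n)$ if $m>2$. This holds for $m=2$ when $\eta$ is less than the length
of every non-zero vector of $L_1$. A move replaces $\Delta$ by
$\Delta w^{-1}$. By~\eqref{eqn:product}, it subtracts~\eqref{eqn:move} from
$n^m\log_n\Delta$, with a further error of $O(|\log_n\Delta|)=O(1/n)$.

For the first phase, use Lemma~\ref{lem:span} to fix finitely many types whose
vectors $\Ad_{\gamma(t)}u$ form a basis of $V_{\ge m}$ together with its
negative. There are $\kappa,C>0$ such that any vector of $V_{\ge m}$ of norm
greater than $C$ is shortened by at least $2\kappa$ on subtracting one of
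these. Fix intervals so short that the errors are less than $\kappa$. Then
each suitably chosen move reduces $|n^m\log_n\Delta|$ by at least $\kappa$,
until it is at most $C$. This takes at most $\eta n/\kappa$ moves if $m=2$,
and $o(n)$ moves otherwise. There are enough plain steps for them if $\eta$ is
small, and the bound on $\eta$ does not depend on $y$.

Now $\Delta\in\seq_m$. By Lemma~\ref{lem:span}, $\sigma_m(\Delta)$ is exactly
a finite sum of vectors $\Ad_{\gamma(t)}u$. In the second phase, make one move
for each term, using intervals that shrink sufficiently slowly as $n$ grows.
Afterwards $\sigma_m(\Delta)=0$. Since $L_m$ is discrete, this means that
$\Delta\in H_{m+1}$ and $|n^{m+1}\log_n\Delta|=o(n)$, as required for the next
stage. After stage $\nu$, we have $\Delta=e$.
\end{proof}

\begin{prop}
\label{prop:slope}
For the generating set $S$, some horofunction with a finite orbit has
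slope $f$.
\end{prop}
\begin{proof}
Let $\lambda$ equal $f$ on $V_1$, $\mu$ on $V_2$, and zero on $V_{\ge3}$. Let
$W:=\{\pm v_i\}$. This set is rational and spans $\lie$, and $\lambda(v_i)=1$
by~\eqref{eqn:vi} and~\eqref{eqn:multiplier}. We check the hypotheses of
Proposition~\ref{prop:criterion}, of which~(c) is immediate.

Take geodesics from $g$ to $y_nz_n$. They follow $\gamma$ by
Lemma~\ref{lem:follow}. Repeating or deleting a step with displacement $a_i$
in the $i$th time interval changes the length by $\pm1$ and,
by~\eqref{eqn:insert}, changes $\sigma_1(y)$ by $\pm v_i$. This proves~(b).

For a positive integer $J$, replace every $J$th new letter of the geodesics by
the corresponding plain letter. The resulting paths are prepared. Each of the
$O(n/J)$ replacements multiplies the endpoint by an element $w$ with
$|\log_n w|=O(n^{-2})$. So, by~\eqref{eqn:product}, the new endpoints are
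$y^J_nz_n$, where $y^J\in\seq_1$ and $\sigma_1(y^J)=\sigma_1(y)+O(1/J)$. By
Lemma~\ref{lem:absorb}, $D(g,y')\le D(g,y)$ whenever $\sigma_1(y')$ is in a
certain open ball about $\sigma_1(y^J)$. The union of these balls over $J$
gives~(a).

Finally, let $y'\in\seq_1$ be arbitrary. By Lemma~\ref{lem:span}
and~\eqref{eqn:insert} with $m=1$, inserting boundedly many letters into the
prepared paths changes $\sigma_1(y^J)$ to $\sigma_1(y')$. The paths remain
prepared, so Lemma~\ref{lem:absorb} gives
$d(g,y'_nz_n)\le d(g,y_nz_n)+O(1)$. Taking first $y$ and then $y'$ to be
trivial shows that $D$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Suppose that $G$ is not virtually abelian, and construct $S\supset S_0$ as
above. For a rational $\tau\in[0,t_1)$, replace $t_1$ by $t_1-\tau$. The new
polygon is regular. It is also rigid, as one sees by prefixing
$a_1^{\lfloor n\tau\rfloor}$ to the words in question. It
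satisfies~\eqref{eqn:multiplier} with $f+\tau\omega(a_1,\cdot)$ in place of
$f$. The set $S$ does not depend on the times, so
Proposition~\ref{prop:slope} gives a horofunction with a finite orbit and with
this slope. As $\omega(a_1,a_2)>0$, the slopes are all different. Hence there
are infinitely many finite orbits.

Now suppose that $H$ is free abelian, and write $mH$ for its subgroup of $m$th
powers. For $r,r'\in T$, consider the set of $(h,j)$ such that some path of
length $j$ joins $hr$ to $r'$. Parikh's theorem, applied to the paths in $X$,
shows that this set is semilinear. The semilinear sets are those definable in
Presburger arithmetic, and they are the Boolean combinations of rational
half-spaces and congruence classes; see~\cite{GS}. So the function
$h\mapsto d(hr,r')$ has a semilinear graph, and is affine on each of finitely
many such sets covering $H$. Thus there are an integer $m$ and a finite
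arrangement of affine hyperplanes such that all these functions are affine on
the intersection of any chamber with any coset of $mH$. For each $z\in G$, the
functions $h\mapsto\psi_z(hr)$ have the same property with respect to a
translate of the arrangement.

Let $\xi$ have a finite orbit and slope $f$. It is fixed by $m'H$ for some
multiple $m'$ of $m$. Take a cube in $H$ so large that, for each translate of
the arrangement, it contains a cube of side $2m'$ lying in one chamber. On the
large cube, the functions $h\mapsto\xi(hr)$ agree with those of some $\psi_z$.
So, on one of the smaller cubes, $\xi(hr)+f(h)$ is affine on each coset of
$mH$. This function is $m'H$-periodic by~\eqref{eqn:periodic}. It is therefore
constant on each coset of $mH$, first in the smaller cube and then everywhere.
Hence $\xi$ is fixed by $mH$. Such a horofunction is determined by its
increments along the edges of a fixed finite quotient graph, and these lie in
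$\{-1,0,1\}$. So there are only finitely many.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nilpotent}]
By Theorems~\ref{thm:main} and~\ref{thm:many}, it suffices to show that all
horofunctions are Busemann points when $G$ is nilpotent and virtually abelian.
For $\Z^d$ this is in~\cite{develin}. In general, $[G,G]$ is finite by
Lemma~\ref{lem:index}, so the centre has finite index. Every long word
therefore has a short non-empty subword representing a central element, which
can be moved to the end. So each element of $G$ has a geodesic word
$wu_1^{j_1}\cdots u_k^{j_k}$, with $w$ of bounded length and $u_1,\dots,u_k$ a
fixed list of central words. Any sequence leaving every finite set has a
subsequence along which $w$ is constant and the exponents are non-decreasing.
This subsequence lies on a geodesic ray.
\end{proof}

\section{The Discrete Heisenberg Groups}
\label{sec:heisenberg}

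Let $G$ be as in Theorem~\ref{thm:heisenberg}, with any generating set $S$. We
regard $G$ as a lattice in $\lie=V\times\R$, with the product
\begin{align*}
(v,\zeta)(v',\zeta')=\big(v+v',\ \zeta+\zeta'+\tfrac12\omega(v,v')\big),
\end{align*}
normalised so that $G\cap(0\times\R)=0\times\Z$. Then $\omega$ is integer
valued on $\phi(G)$. We call $\zeta$ the \emph{height}. In this section $\phi$
is the projection to $V$, the displacement of a step $s$ is $\phi(s)$, and
$P=\conv\phi(S)$.

The edges of $P$ at any vertex span $V$, so some edge $[a,b]$ has
$m:=\omega(a,b)>0$. Choose $s_a,s_b\in S$ above its ends, and $f_*\in P^*$
equal to $1$ on this edge and nowhere else on $P$. Since $G/(0\times m\Z)$ is
residually finite, there is a normal subgroup $H$ of finite index in $G$ with
$H\cap(0\times\R)\subset0\times m\Z$. We will apply
Proposition~\ref{prop:criterion} to this subgroup. The symbol
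$\sigma_1(v_n,\zeta_n)=\lim(v_n,\zeta_n/n)$ makes equal sense for sequences
in $G$.

Fix positive integers $p$ and $q$. Let $\gamma$ be the polygon with directions
$a,b$ and times $p,q$, and let $z_n:=s_a^{pn}s_b^{qn}$. This word is geodesic,
as one sees by applying $f_*$.

\begin{lemma}
\label{lem:twoedges}
The function $D$ is finite, geodesics from $g$ to $y_nz_n$ follow $\gamma$,
and condition~\textup{(a)} of Proposition~\ref{prop:criterion} holds.
\end{lemma}
\begin{proof}
The element $g^{-1}y_n$ is the product of a bounded element and an element of
$0\times m\Z$ of height $O(n)$. Inserting $s_b$ and $s_b^{-1}$ into
$s_a^{pn}$, with $j$ letters $s_a$ between them, changes the height by
$\pm jm$. Boundedly many such insertions show that
$d(g,y_nz_n)\le(p+q)n+O(1)$. Applying $f_*$ gives the opposite inequality, so
$D$ is finite. It also shows that only boundedly many letters of a geodesic
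project outside $[a,b]$. Call these letters \emph{stray}.

Delete the stray letters, and write the projections of those remaining as
$(1-\beta_i)a+\beta_ib$. Their sum is $(pn+\alpha)a+(qn+\alpha')b$, with
$\alpha$ and $\alpha'$ bounded, and hence constant along the ultrafilter. The
height of their product is
\begin{align}
\label{eqn:height}
\frac m2(pn+\alpha)(qn+\alpha')-m\sum_{i<j}\beta_i(1-\beta_j)+R_n,
\qquad |R_n|\le Cn,
\end{align}
where $C$ depends only on $S$, $p$, and $q$. The deletions changed the height
by $O(n)$, so the sum in~\eqref{eqn:height} is $O(n)$. The $\beta_i$ take
finitely many values in $[0,1]$. So only $O(\sqrt n)$ of them differ from $0$
and $1$, and there are $O(n)$ inversions. Thus the geodesics follow $\gamma$.

In particular, within $o(n)$ of time $pn$, a geodesic has a run of letters
above $a$ whose length tends to infinity, and later a run of $2m$ letters
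above $b$. Cut the second run into two blocks of length $m$. Moving a block
past a letter changes the height by a bounded multiple of $m$, and moving it
leftwards past a letter above $a$ changes the height by $-m^2$. Move the first
block to the middle of the first run, which changes the height by $o(n)$.

Let $0<\theta<pm^2$, and suppose that $y'\in\seq_1$ has symbol
$\sigma_1(y)-(0,\theta)$. By the choice of $H$, the element $y'_ny_n^{-1}$
lies in $0\times m\Z$, and its height is $-\theta n+o(n)$. By moving the
second block leftwards, beyond the first run, we bring the endpoint to
$y'_nz_n$ up to a bounded multiple of $m$ in the height. We remove this
discrepancy by sliding the first or the last letter of the first block along
the run, each step changing the height by $-m$ or $m$. The length is
unchanged, so $D(g,y')\le D(g,y)$. The symbols considered form an open subset
of $A_1$ with $\sigma_1(y)$ in its closure.
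\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heisenberg}]
Write $\lambda\in\lie^*$ as $\lambda(v,\zeta)=f_0(v)+\kappa\zeta$. The
restriction of $\lambda\circ\Ad_{\gamma(t)}$ to $V$ is affine in $t$ on each
edge of $\gamma$. At times $0$, $p$, and $p+q$, it equals
\begin{align*}
f_0,\qquad f_1:=f_0+\kappa p\,\omega(a,\cdot),\qquad\text{and}\qquad
f_2:=f_1+\kappa q\,\omega(b,\cdot).
\end{align*}
The conditions $f_0,f_1,f_2\in P^*$ define a polytope in $\lie^*$. Consider
the face on which $f_1(a)=f_1(b)=1$. There,
\begin{align}
\label{eqn:kappa}
f_0(a)=f_2(b)=1,\qquad f_0(b)=1-\kappa pm,\qquad f_2(a)=1-\kappa qm.
\end{align}
This face contains points with $\kappa>0$: take $f_1=f_*$ and $\kappa$ small.
Let $\lambda$ be a vertex of the face at which $\kappa$ is greatest. Because
it is a vertex, $\lie$ is spanned by those vectors $\Ad_{\gamma(t)}\phi(s)$,
with $s\in S$ and $t\in\{0,p,p+q\}$, on which $\lambda=1$. Let $W$ consist of
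these vectors multiplied by $[G:H]$. Inserting $s^{[G:H]}$ into a geodesic at
time $tn+O(1)$ proves condition~(b) of Proposition~\ref{prop:criterion}.

It is enough to check~(c) for $g=e$. Deleting the stray letters from geodesics
to $y_nz_n$ gives words representing $y'_nz_n$, for some sequence $y'$ in $G$.
By~\eqref{eqn:height},
\begin{align*}
\sigma_1(y')=\alpha\,(a,0)+\alpha'(b,pm)+(0,\theta),
\qquad\text{with $\theta\le C'$},
\end{align*}
where $C'$ does not depend on $y$. So
$\lambda(\sigma_1(y'))\le\alpha+\alpha'+\kappa C'$. Restoring a stray letter
$s$ adds one to the length, and adds to the symbol a vector
$\Ad_{\gamma(t)}\phi(s)$, on which $\lambda\le1$. Hence
$\lambda(\sigma_1(y))\le D(e,y)+\kappa C'$, which proves~(c).

We conclude that some horofunction with a finite orbit has slope $f_0$. Since
$f_2(a)\ge-1$, equation~\eqref{eqn:kappa} gives $0<1-f_0(b)\le2p/q$. Letting
$p/q$ tend to zero, we obtain infinitely many slopes, and so infinitely many
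finite orbits.

Suppose now that $\dim V=2$. Then $a$ may be any vertex of $P$, and $f_1=f_*$
is a vertex of $P^*$. The two sides of $P^*$ at $f_*$ are
\begin{align*}
\{f_*-\theta\,\omega(a,\cdot)\mid0\le\theta\le\theta_a\}
\qquad\text{and}\qquad
\{f_*+\theta\,\omega(b,\cdot)\mid0\le\theta\le\theta_b\},
\end{align*}
for some positive rationals $\theta_a$ and $\theta_b$. Our choice of $\lambda$
gives $\kappa p=\min(\theta_a,\theta_bp/q)$. As $p/q$ varies, $f_0$ therefore
runs through all the rational points of the first side other than $f_*$. As
$a$ varies, these half-open sides cover the boundary of $P^*$. By
Lemma~\ref{lem:slope}, no other slopes occur.
\end{proof}

\end{document}
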